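\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\n{{\mathfrak N}}
\def\O{{\mathcal O}}
\def\W{{\mathcal W}}
\def\CC{{\mathcal C}}
\def\X{{\mathcal X}}
\def\ti{\widetilde}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\hgt{\operatorname{ht}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{THE CONES OF HOLOMORPHIC EXTENSION FOR CR DISTRIBUTIONS ON NON GENERIC CR SUBMANIFOLDS OF $\C^L$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

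\begin{abstract}
\noindent Let $N=\{(\n,h(\n))\}$ be a smooth non generic CR submanifold of $\C^L$, written as a graph over a generic manifold $\n$. To every connected open cone $\Gamma$ in the real normal space of $N$ we attach a convex cone $C(\Gamma)$ in the normal space of $\n$. It may be empty, and it depends on $\Gamma$ alone. We prove that all CR distributions on $N$ extend holomorphically in the directions $\Gamma$ if and only if all CR distributions on $\n$ extend in the directions $C(\Gamma)$. In particular, extension always holds for convex cones of complex transversal vectors, and at a non minimal point it holds exactly when $C(\Gamma)$ is empty. No decomposability is assumed.
\end{abstract}

\section{Introduction}

\subsection{Statement of Results}

Let $N$ be a smooth ($\CC^\infty$) non generic CR submanifold of $\C^L$. All our statements concern germs at a point of $N$, which we take as the origin. There are linear coordinates $(Z,w'')$, $Z=(z,w')\in\C^k\times\C^m$, $w''\in\C^n$, in which
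$$N=\{(\n,h(\n))\},\qquad \n=\{(z,x+ia(z,x)):z\in\C^k,\ x\in\R^m\}.$$
Here $h$ is a smooth CR map, and $a$ and $h$ vanish at $0$ together with their differentials. We put $d=k+m$ and leave aside the trivial case $m=0$. Points and CR distributions of $N$ are identified with those of $\n$.

We identify the normal space $\C^L/T_0N$ with $\R^m\times\C^n$, and its element $\gamma=(y,t)$ with the vector $(0,iy,t)\in\C^L$. Thus $\gamma$ is {\bf complex transversal} when $t\neq0$. Eisen \cite{E1} proved that a CR distribution extends to some wedge around a given complex transversal vector if $\n$ is a hypersurface, or if the distribution and $h$ are decomposable. In \cite{E4} he obtained such a wedge for continuous CR functions on an arbitrary $N$. Here we prescribe the whole cone of directions, and determine when extension holds.

A {\bf cone} $\Gamma$ is a non empty connected open subset of $(\R^m\times\C^n)\setminus\{0\}$ that is invariant under positive dilations. It need not be convex. We write $\Gamma'\Subset\Gamma$ if $\overline{\Gamma'}\subset\Gamma\cup\{0\}$, and we set
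$$\W(N,\Gamma,\delta)=\{q+\gamma:\ q\in N,\ \gamma\in\Gamma,\ |q|<\delta,\ |\gamma|<\delta\}.$$

\begin{definition}
A CR distribution $f$ on $N$ {\bf extends to} $\Gamma$ if for every cone $\Gamma'\Subset\Gamma$ there are $\delta>0$ and $F\in\O(\W(N,\Gamma',\delta))$ of slow growth with boundary value $f$. This means that $|F(q+\gamma)|\le A|\gamma|^{-K}$ for some $A,K$, and that $F(\cdot+r\gamma)\to f$ in the sense of distributions as $r\to0^+$, locally uniformly in $\gamma\in\Gamma'$.
\end{definition}

The same definition applies to $\n$ and to open convex cones $C\subset\R^m$. By convention every $f$ extends to the empty cone, and $f$ extends to $\R^m$ if it is the restriction of a function holomorphic near $0\in\C^d$. The polar of $C$ is $C^\circ=\{\xi\in\R^m:\xi\cdot y\ge0\text{ for all }y\in C\}$.

\begin{definition}
Let $\widehat T$ be the envelope of holomorphy of the model tube
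$$T=\{(\zeta,t)\in\C^m\times\C^n:(\im\zeta,t)\in\Gamma\}.$$
A {\bf circle} is a closed curve in $\widehat T$ whose projection has the form
$$(\zeta(\theta),e^{i\ell\theta}t_*),\qquad 0\le\theta\le2\pi,$$
with $\ell$ a positive integer and $t_*\ne0$. Its {\bf center} is the mean value of $\im\zeta(\theta)$. The {\bf core} $C(\Gamma)\subset\R^m$ is the convex hull of the centers of all circles.
\end{definition}

Circles can be dilated and slightly translated in $\zeta$. The core is therefore an open convex cone, possibly empty.

\begin{theorem}\label{main}
For every $N$ and every cone $\Gamma$ the following are equivalent.

{\bf (i)} Every CR distribution on $N$ extends to $\Gamma$.

{\bf (ii)} Every CR distribution on $\n$ extends to $C(\Gamma)$.

\noindent In particular (i) holds if $C(\Gamma)=\emptyset$. If $N$ is not minimal at $0$, it holds only in that case.
\end{theorem}

In the main cases the core is found without computing an envelope.

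\begin{proposition}\label{core}
{\bf (a)} If $\Gamma$ is convex, then $C(\Gamma)=\{y:(y,0)\in\Gamma\}$.

{\bf (b)} The core is empty if and only if there is a function $\psi$ on $\Gamma$ which is locally a holomorphic function of $t$ alone and satisfies $\psi(r\gamma)=\psi(\gamma)+\log r$ for $r>0$.
\end{proposition}

For a single distribution we have the following result.

\begin{theorem}\label{single}
Let $f$ be a CR distribution on $N$.

{\bf (A)} If $f$ and $h$ extend to $C(\Gamma)$ on $\n$, then $f$ extends to $\Gamma$. If $f$ is continuous, the extensions can be taken continuous up to the edge. If $f$ is smooth, they can be taken of any prescribed finite smoothness up to the edge, and $\CC^\infty$ if the core is empty.

{\bf (B)} If $f$ extends to $\Gamma$, then the $\CC^\infty$ wave front set at $0$ of the trace of $f$ on $\{z=0\}$ is contained in $C(\Gamma)^\circ$.
\end{theorem}

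The construction has two further consequences. In the first, $\ti h$ is an almost holomorphic extension of $h$, and $y=\im w'-a(z,\re w')$.

\begin{corollary}\label{side}
Let $\lambda=w''_1-\ti h_1(Z)$, $0<\theta<\pi$ and $j\ge1$. Every CR distribution on $N$ is the boundary value of a function holomorphic in the part near $0$ of
$$\{|\arg\lambda|<\theta,\ |\lambda|>|y|^j\}.$$
In particular it extends to one side of the smooth hypersurface $\{\re\lambda=|y|^2\}$, which contains $N$.
\end{corollary}

\begin{corollary}\label{orbit}
Let $M\supset N$ be a smooth generic submanifold of $\C^L$ with the same CR dimension as $N$. Every smooth (resp.\ continuous) CR function on $N$ is the restriction of a smooth (resp.\ continuous) CR function on a full neighborhood of $0$ in $M$. Moreover $N$ is, near $0$, the common zero set of $n$ smooth CR functions on $M$ with $\C$-independent differentials.
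\end{corollary}

\subsection{Remarks}

Any complex linear form vanishing on $T_0N$ can serve as $w_1''$, provided it is not zero. Every complex transversal vector thus lies in a half space $\{\re t_1>0\}$, whose core is empty. So the extension statements of \cite{E1} hold for all $N$ and all CR distributions, and with this half space as cone. Corollary \ref{orbit} replaces the wedge in $M$ obtained in \cite{E1} by a full neighborhood.

When $\Gamma$ is not convex, it is not enough that all its vectors be complex transversal; see Section \ref{examples}. At a minimal point, Theorem \ref{main} reduces the problem to the classical one of wedge extension from a generic manifold. It shows in particular that the answer does not depend on $h$. Extensions from $N$ are in general not unique, and ours depend on the subcone $\Gamma'$.

\subsection{Background}

On a generic manifold all CR functions extend to a wedge exactly at the minimal points, by Tumanov \cite{Tu} and Baouendi and Rothschild \cite{BR}. For non generic totally real manifolds, transversal extension follows from the peak interpolation theorems of Nagel and Rudin, as is explained in \cite{E1}. Positive CR dimension was treated by Eisen in \cite{E1,E2,E3,E4}. The closest result to ours is that of \cite{E4}, where decomposability is already removed for continuous functions and a wedge around one vector.

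Several of our tools are borrowed. The passage from $h=0$ to a general graph is Eisen's \cite{E1}. Integration over a movable maximally real submanifold comes from Baouendi and Treves \cite{BT}, and the complex deformation of frequencies is a standard device of analytic microlocal analysis. Lemma \ref{quot} is a version for Riemann domains of a result of Kiselman \cite{Ki}. The auxiliary Lemma \ref{hull} is modeled on a theorem of Nacinovich and Porten \cite{NP}.

\subsection{Outline of the Paper}

Section 2 treats $h=0$. We analyze $\widehat T$, deduce the existence of Fourier multipliers that are holomorphic in $t$, and let them act on $\n$. In Section 3 we pass to general $h$. We then show that each circle restricts the wave front set of an extendible distribution, and conclude.

\section{Holomorphic Extension from Manifolds of Type $N=(\n,0)$}

Let $N_0=\n\times\{0\}$. Its wedges consist of points $(Z,t)=(q+iy,t)$ with $q\in\n$; here $y\in\R^m$ is identified with $(0,y)\in\R^d$. We write $\gamma=(y,t)$ and $r=|\gamma|$. Let $R=(R_1,\dots,R_d)$ be the commuting complex vector fields on $\n$ defined by $R_jZ_i=\delta_{ij}$ and $R_j\bar z_i=0$.

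\begin{theorem}\label{flat}
Let $\Gamma_1\Subset\Gamma$, and let $f$ be a CR distribution on $\n$ that extends to $C(\Gamma)$.

{\bf (a)} There are a polynomial $P$ and a function $U\in\O(\W(N_0,\Gamma_1,\delta))$, continuous up to the edge, such that $f=P(R)(U|_{N_0})$. If $f$ is continuous, one can take $P=1$.

{\bf (b)} If $f$ is smooth and $l$ is given, one can arrange that $U(Z,t)=\ti f(Z)+O(r^l)$, where $\ti f$ is an almost holomorphic extension of $f$. If the core is empty, one $U$ serves for all $l$.
\end{theorem}

The proof occupies this section. The letters $A$ and $c$ denote positive constants, and $\xi^2=\sum\xi_j^2$.

\subsection{Known Results}

Riemann domains are Hausdorff and unramified. We shall use the following facts.

\medskip
\noindent{\bf (K1)} \cite{BT} Near $0$, a continuous CR function on $\n$ is a uniform limit of holomorphic polynomials. Every CR distribution is of the form $P(R)u$, with $P$ a polynomial and $u$ a continuous CR function.

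\noindent{\bf (K2)} \cite{BER} A holomorphic function of slow growth in a wedge with edge $\n$ has a CR boundary value. If this value is continuous or smooth, so is the function up to the edge in smaller wedges. A smooth CR function $f$ has an almost holomorphic extension $\ti f$, that is, a smooth extension with $\bar\partial\ti f$ flat on $\n$. The Taylor series of $\ti f$ at points of $\n$ are holomorphic and are determined by $f$. A CR distribution has traces $f_z(x)$ on the slices $z={\rm const}$, which depend smoothly on $z$.

\noindent{\bf (K3)} A locally pseudoconvex Riemann domain over a Stein manifold is Stein \cite{DG}. A connected one over $\PP^{\nu}$ is either Stein or $\PP^\nu$ itself \cite{Fu,Ta}.

\noindent{\bf (K4)} \cite{Ki} Let $\Omega\subset\C^\nu\times\C^m_\zeta$ be pseudoconvex, invariant under real translations of $\zeta$, with connected fibers over $\C^\nu$. If $\phi$ is plurisubharmonic (psh) on $\Omega$ and independent of $\re\zeta$, then $\inf_\zeta\phi$ is psh on the projection of $\Omega$. Here and in (K5) the constant $-\infty$ counts as psh.

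\noindent{\bf (K5)} \cite{Fo} Suppose that a holomorphic vector field on a Stein manifold is complete in real time. Its complex flow through $p$ is defined on a maximal horizontal strip. If $\hgt(p)\in(0,\infty]$ is the height of the upper edge of that strip, then $-\hgt$ is psh.

\noindent{\bf (K6)} \cite{Ho,JP} Let $\Phi$ be psh on a Stein Riemann domain over $\C^\nu_\zeta$, and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\Phi}<\infty$. Then $\alpha=\bar\partial g$ for some $g$ with $\int|g|^2e^{-\Phi}(1+|\zeta|^2)^{-2}<\infty$.

\subsection{The Envelope of the Model Tube}

\begin{lemma}\label{quot}
Let $\X$ be a Stein Riemann domain over $\C^\nu\times\C$, not necessarily connected, with projection $(\pi,\zeta)$. Suppose that the real translations of $\zeta$ lift to an action on $\X$. Then the set $Y$ of leaves, that is, of connected components of fibers of $\pi$, is a Stein Riemann domain over $\C^\nu$. Moreover $\X$ is an open subset of $Y\times\C$ whose fibers are horizontal strips.
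\end{lemma}

\pf{Lemma \ref{quot}} A leaf is the product of $\R$ with a connected one dimensional manifold spread over $\R$. Hence $\zeta$ maps it bijectively onto a strip, possibly of infinite width. Let $\hgt$ be as in (K5) for the field $\partial/\partial\zeta$.

Take two points with the same image under $\pi$. Through them choose sections $s,s'$ of $\pi$ over a small ball $O$, along which $\zeta$ is constant. We may assume that $\sigma=\zeta(s')-\zeta(s)$ has $\im\sigma\ge0$, and that $\hgt\circ s'>\epsilon>0$. The set $O'\subset O$ over which $s$ and $s'$ lie in the same leaf is open, and $\hgt\circ s>\im\sigma+\epsilon$ on $O'$.

Suppose that $\emptyset\ne O'\ne O$. Then some ball in $O'$ has a boundary point $o\in O\setminus O'$. A ball is not thin at its boundary points, so (K5) gives $\hgt(s(o))\ge\im\sigma+\epsilon$. The flow for time $\sigma$ is therefore defined near $s(o)$, and by continuity it takes $s(o)$ to $s'(o)$. This contradicts $o\notin O'$. Thus $O'$ is empty or equal to $O$, and $Y$ is Hausdorff. The sections provide charts for $Y$, and $\X\to Y\times\C$ is an open embedding.

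The quotient $\X/\ZZ$ is locally pseudoconvex over $\C^\nu\times(\C/\ZZ)$, hence Stein. Average a smooth psh exhaustion of it over $\R/\ZZ$ and take the minimum on each leaf. By (K4) this gives a continuous psh exhaustion of $Y$. So $Y$ is Stein. $\blacksquare$

\medskip
Dilations and real translations of $\zeta$ lift from $T$ to $\widehat T$, and they descend to the successive leaf spaces. Applying the lemma $m$ times we obtain
\begin{equation}\label{fib}
\widehat T\subset X\times\C^m,
\end{equation}
where $X$ is a connected Stein Riemann domain over $\C^n_t$ on which the dilations act. The fibers of $\widehat T$ over $X$ are non empty connected pseudoconvex tubes, hence convex. A closed curve in $X$ therefore lifts to a closed curve in $\widehat T$, by a partition of unity. Thus the core is non empty exactly when $X$ contains a closed curve over some $e^{i\ell\theta}t_*$.

For $\gamma=(y,t)\in\Gamma$ let $[\gamma]\in X$ be the image of $(iy,t)\in T$. Locally $[\gamma]$ is a holomorphic function of $t$ alone, and $[r\gamma]=r[\gamma]$.

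\begin{lemma}\label{dich}
{\bf (a)} If the core is empty, there is $\psi\in\O(X)$ with $\psi(rp)=\psi(p)+\log r$.

{\bf (b)} Otherwise every compact subset of $X$ lies in a dilation invariant Stein open set $X'$ such that $X'\cap\{|t|=1\}$ is relatively compact in $X$.
\end{lemma}

\pf{Lemma \ref{dich}} Suppose that $X$ has a point over $t=0$. That point is fixed by the dilations, and dilating a ball around it shows that $X=\C^n$. The core is then non empty, and we take $X'=X$.

From now on assume $t\ne0$ on $X$. Let $Y$ be the set of connected components of fibers of $X\to\PP^{n-1}$. The manifold
$$\X_j=\{(p,\sigma)\in X\times\C:e^\sigma=t_j(p)\}$$
is a Stein Riemann domain with projection $((t_i/t_j)_{i\ne j},\sigma)$, and dilations act on it as real translations of $\sigma$. Its leaf space $Y_j$ is Stein by Lemma \ref{quot}. The group $2\pi i\ZZ$ acts on $Y_j$ over $\C^{n-1}$, and the quotient is the part of $Y$ over $\{t_j\ne0\}$. Two balls in $Y_j$ with the same projection are equal or disjoint. So this quotient is a Riemann domain covered by $Y_j$, and it has the same boundary distance. Hence $Y$ is locally pseudoconvex over $\PP^{n-1}$. By (K3) it is Stein or $\PP^{n-1}$, and in both cases $H^1(Y,\O)=0$.

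A leaf of $\X_j$ fixed by $2\pi i\ell$ corresponds to a closed curve in $X$ over some $e^{i\ell\theta}t_*$. If the core is empty, the actions on the $Y_j$ are therefore free. Local sections of $Y_j\to Y$ then give branches of $\log t_j$ on the full preimages in $X$ of small open subsets of $Y$. These branches satisfy the equation in (a). Their differences are constant on leaves, so they form a cocycle on $Y$. Splitting the cocycle gives $\psi$.

If the core is not empty, some $2\pi i\ell\neq0$ fixes a point of some $Y_j$, hence its whole component. Since $X\cap\{t_j\ne0\}$ is connected, the group permutes the components transitively. So $2\pi i\ell$ acts trivially on $Y_j$, and likewise on the other $Y_i$, because the charts overlap. The rotations $t\mapsto e^{i\theta}t$ thus lift to a periodic flow on $X$, and $X\cap\{|t|=1\}\to Y$ is proper. The case $Y=\PP^{n-1}$ with $n\ge2$ would give $X=\C^n\setminus\{0\}$, which is not Stein. Hence $Y$ is Stein, and we let $X'$ be the preimage of a large relatively compact Stein open subset of $Y$. $\blacksquare$

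\pf{Proposition \ref{core}} (a) Here $\widehat T=T$. By convexity the center $y$ of a circle satisfies $(y,0)\in\Gamma$. Conversely each such $y$ is the center of a small circle.

(b) If the core is empty, take $\psi([\gamma])$ from Lemma \ref{dich}. Conversely, $\psi$ defines a holomorphic function on $T$, hence on $\widehat T$, with $\partial_\zeta\psi=0$ and $\sum t_j\partial_{t_j}\psi=1$. It would increase by $2\pi i\ell$ along a circle, so there is no circle. $\blacksquare$

\subsection{Construction of the Multipliers}

\begin{definition}
Let $B\subset\R^d$ be finite and non empty, and let $\kappa\ge2$ be an integer. A {\bf $B$-multiplier of order $\kappa$} on a cone $\Gamma_1$ is a function $G(\xi,\gamma)$ on $\{\xi\in\C^d:|\im\xi|<c|\re\xi|\}\times\Gamma_1$ which is locally a holomorphic function of $(\xi,t)$ alone and satisfies
\begin{align}
|G(\xi,\gamma)|&\le A\exp\Big(\max_{b\in B}\,(y-rb)\cdot\re\xi-cr|\xi|\Big),\label{M1}\\
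|G(\xi,\gamma)-1|&\le A(r|\xi|)^\kappa\qquad\text{if }r|\xi|\le1.\label{M2}
\end{align}
\end{definition}

\begin{lemma}\label{mult}
Suppose that $C=C(\Gamma)\ne\emptyset$ and $\Gamma_1\Subset\Gamma$. There is a finite set $B\subset\R^k\times(C\cup\{0\})$ such that $\Gamma_1$ carries $B$-multipliers of every order.
\end{lemma}

\pf{Lemma \ref{mult}} Let $\Theta$ be the set of unit vectors of $\overline{\Gamma_1}$, and choose $X'\supset[\Theta]$ as in Lemma \ref{dich}(b).

\step{Step 1: one frequency.} Let $\omega\in\R^d$ be a unit vector. We claim that there are $b\in\R^k\times(C\cup\{0\})$ and a continuous psh function $\phi$ on $X'$, positively homogeneous of degree one, such that
\begin{equation}\label{one}
|\phi|\le A|t|,\qquad \phi([\gamma])<\omega\cdot(y-b)\quad\text{for }\gamma\in\Theta.
\end{equation}
If $\omega\notin\{0\}\times C^\circ$, take $\phi=0$ and choose $b$ with $\omega\cdot b<-1$. Otherwise take $b=0$ and set
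$$\phi_0(p)=\inf\{\omega\cdot\im\zeta:(p,\zeta)\in\widehat T\}.$$
This function is homogeneous, it is psh by (K4), and $\phi_0([\gamma])<\omega\cdot y$. If it were identically $-\infty$, the convex fibers in (\ref{fib}) would all meet $\{\omega\cdot\im\zeta<0\}$. We could then lift a closed curve of $X$ to a circle whose center $y_0$ has $\omega\cdot y_0<0$. This is excluded, so $\phi_0$ is locally integrable. If $X=\C^n$, then $\phi_0(0)=0$ by homogeneity and upper semicontinuity.

For a complex matrix $Q$ near the identity, let $Qp$ be the point near $p$ over $Qt(p)$. Define $\phi(p)$ as the average of $\phi_0(Qp)$ against a smooth probability density concentrated near the identity. It is psh and homogeneous in a conic neighborhood of $\overline{X'}$, and smooth where $t\ne0$. By upper semicontinuity of $\phi_0$ it satisfies (\ref{one}).

\step{Step 2: a weight in $(\omega,p)$.} Condition (\ref{one}) is open in $\omega$. Take a finite smooth partition of unity $\chi_j\ge0$ near the unit sphere and put $\phi_\omega=\sum\chi_j(\omega)\phi_j$ for $\omega\in\R^d$, with the $\phi_j$ from Step 1. Let $B$ be the set of the corresponding vectors $b$. Then $|\phi_\omega-\phi_{\omega_1}|\le A|\omega-\omega_1||t|$, and for some $c_0>0$
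\begin{equation}\label{gap}
\phi_\omega([\gamma])\le\max_{b\in B}\omega\cdot(y-b)-4c_0\qquad(|\omega|=1,\ \gamma\in\Theta).
\end{equation}
Let $\Omega=\{\omega\in\C^d:|\re\omega|<2,\ |\im\omega|<\mu\}$. On $\Omega\times X'$ define
$$\Phi(\omega,p)=\sup_{\omega_1\in\R^d,\ |\omega_1-\re\omega|\le\mu}\Big(\phi_{\omega_1}(p)+\frac{c_0}4\,\big|t\,e^{-(\omega-\omega_1)^2/\mu^2}\big|\Big).$$
Each function under the supremum is psh. For small $\mu$, those with $|\omega_1-\re\omega|\ge\mu/2$ do not exceed the one with $\omega_1=\re\omega$. Indeed they gain at most $A\mu|t|$ in the first term and lose at least $c_0(1-e^{-1/4})|t|/4$ in the second. Locally the supremum can therefore be taken over a fixed compact set. So $\Phi$ is continuous and psh. For small $\mu$ we also have $\phi_{\re\omega}\le\Phi\le\phi_{\re\omega}+c_0|t|$.

\step{Step 3: solving $\bar\partial$.} Let $\vartheta\in\CC_0^\infty(\C^n)$ equal $1$ for $|t|\le3$. The form $\bar\partial\vartheta(t)$ is supported in a subset of $\Omega\times X'$ of finite volume, on which $\Phi$ and $\log|t|$ are bounded. By (K6) there is $g\in\O(\Omega\times X')$ with
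$$\int|g-\vartheta|^2e^{-2\Phi}|t|^{-2\kappa-2n}(1+|t|^2)^{-2}<\infty.$$
Let $\omega_0$ be a real unit vector, and let $p_0\in[\Gamma_1]$ lie over $t_0\ne0$. For small $\epsilon$, independent of $\omega_0$ and $p_0$, the product of balls $|\omega-\omega_0|<2\epsilon$, $|t-t_0|<2\epsilon|t_0|$ around $(\omega_0,p_0)$ lies in $\Omega\times X'$. On it $\Phi\le\phi_{\omega_0}(p_0)+2c_0|t_0|$. On the product of half the size, the mean value inequality gives
$$|g|\le Ae^{\phi_{\omega_0}(p_0)+3c_0|t_0|},\qquad\text{and}\qquad|g-1|\le A|t_0|^\kappa\ \text{ if }|t_0|\le1.$$
Put $\langle\xi\rangle=\sqrt{\xi^2}$ and $G(\xi,\gamma)=g(\xi/\langle\xi\rangle,\langle\xi\rangle[\gamma])$ for $\xi$ in a thin complex cone around $\R^d\setminus\{0\}$. Take $\omega_0=\re\xi/|\re\xi|$ and $p_0=|\re\xi|[\gamma]$. Since $|t_0|\le r|\re\xi|$, the last estimates and (\ref{gap}) give (\ref{M1}) and (\ref{M2}). Points with $t=0$ follow by continuity. $\blacksquare$

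\subsection{Deformation of Contours}

\begin{proposition}\label{op}
Let $G$ be a $B$-multiplier of order $\kappa$ on $\Gamma_1$, and let $u$ be a continuous CR function on $\n$. Suppose that for each $b=(b',b'')\in B$ with $b''\neq0$ the function $u$ extends holomorphically to a wedge around the direction $b''$, continuously up to the edge. Then there is $U\in\O(\W(N_0,\Gamma_1,\delta))$, continuous up to the edge and equal to $u$ there. If $u$ is smooth, then
$$U(Z,t)=\ti u(Z)+O(r^{\kappa-1}).$$
The function $U$ and the number $\delta$ depend on $G$ and $u$, but not on $\kappa$.
\end{proposition}

\pf{Proposition \ref{op}}

\step{Step 1: the kernel.} Fix $\gamma\in\Gamma_1$. For $\eta>0$ consider the entire function
$$K_\eta(\zeta)=(2\pi)^{-d}\int_{\R^d}e^{i\zeta\cdot\xi-\eta\xi^2}G(\xi,\gamma)\,d\xi .$$
Let $E_\eta(\zeta)=(4\pi\eta)^{-d/2}e^{-\zeta^2/4\eta}$ be the same integral with $1$ in place of $G$. Put $A_0=1+\max_B|b|$ and $\rho=20A_0r$. On the region
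$$\mathcal R=\{\zeta\in\C^d:|\im\zeta|<(\rho+|\re\zeta|)/10\}$$
the function $\mu=\sqrt{\rho^2+\zeta^2}$ is holomorphic, and
$$|\zeta/\mu|\le2,\qquad\re(\zeta^2/\mu)=\re(\mu-\rho^2/\mu)\ge|\re\zeta|/2-2\rho.$$
For a small fixed $\epsilon>0$ we move the contour to $\Xi=\xi+i\epsilon|\xi|\zeta/\mu$. Note that $|\Xi-\xi|\le2\epsilon|\xi|$ and $\re\Xi^2\ge|\xi|^2/2$. Cauchy's theorem gives
$$K_\eta(\zeta)=\int_{\R^d}k_\eta(\zeta,\xi)\,d\xi,\qquad k_\eta=(2\pi)^{-d}e^{i\zeta\cdot\Xi-\eta\Xi^2}G(\Xi,\gamma)\det\frac{\partial\Xi}{\partial\xi},$$
and $k_\eta$ is holomorphic in $\zeta\in\mathcal R$. Let $b(\xi)\in B$ be a measurable choice of a minimizer of $b\cdot\xi$. If $\epsilon$ is small enough, (\ref{M1}) yields
\begin{equation}\label{k}
|k_\eta|\le A\exp\Big((y-rb(\xi)-\im\zeta)\cdot\xi-\frac\epsilon2|\xi||\re\zeta|-\frac c2r|\xi|\Big).
\end{equation}
By (\ref{M1}) and (\ref{M2}) we also have $|G-1|\le A(r|\xi|)^\kappa e^{A_0r|\xi|}$. Choose $\Lambda\ge2A_0/\epsilon$ large, independently of $\kappa$, and suppose that
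$$|\re\zeta|\ge\Lambda r,\qquad|\im\zeta|\le\epsilon|\re\zeta|/8.$$
The deformed integrand of $K_\eta-E_\eta$ is then at most $A(r|\xi|)^\kappa e^{-\epsilon|\xi||\re\zeta|/4}$. So for such $\zeta$ the difference $K_\eta-E_\eta$ has a limit as $\eta\to0$, and
\begin{equation}\label{far}
|K_\eta(\zeta)-E_\eta(\zeta)|\le Ar^\kappa|\zeta|^{-d-\kappa}.
\end{equation}

\step{Step 2: the chains.} Parametrize $\n$ by $s=\re Z\in\R^d$ and $v=\im z\in\R^k$, so that $Z(s,v)=s+i(v,a(s,v))$. After cutting off $a$ outside a small neighborhood of $0$, we may assume that $a$ has compact support and $|da|\le\epsilon_1$. The number $\epsilon_1$ will be small in terms of $\epsilon,c,A_0,\Lambda$. Take $\beta,\chi\in\CC_0^\infty(\R^d)$ with small supports, with $0\le\beta\le1$, $\beta=1$ near $0$, and $\chi=1$ near the support of $\beta$. Set
$$S_v=\{Z(s,\beta(s)v):s\in\R^d\},\qquad U_\eta(Z,t)=\int_{S_0}K_\eta(Z-Z')\,\chi u(Z')\,dZ'.$$
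Here $\chi=\chi(\re Z')$, and $K_\eta$ is taken at $\gamma=(y,t)$, where $Z=q+iy$. Since $G$ is locally independent of $y$, the function $U_\eta$ is holomorphic in the wedge.

Let $q=Z(s_0,v)$ and $r$ be small. By (K1) and Stokes' theorem we may replace $S_0$ by $S_v$. The latter passes through $q$, and it is a graph over $\R^d$ of slope $O(\epsilon_1)$. Put $\sigma=s_0-s=\re(Z-Z')$. We split $S_v$ into a near part $|\sigma|\le2\Lambda r$ and a far part. On the far part (\ref{far}) applies.

On the near part $\chi=\beta=1$. There we interchange the integrals in $Z'$ and $\xi$. For each $\xi$, with $b=b(\xi)$, we then move the near part to
$$s\mapsto Z(s,v+r\vartheta b')+ir\vartheta b''.$$
Here $\vartheta=\vartheta(\sigma/\Lambda r)$ is a cutoff with values in $[0,1]$, equal to $1$ for $|\sigma|\le\Lambda r$ and supported in $|\sigma|<2\Lambda r$. We move first inside $\n$, and then into the wedge around $b''$. The boundary stays fixed and $\zeta=Z-Z'$ stays in $\mathcal R$, so the integral does not change. On the new chain
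$$\re\zeta=\sigma,\qquad\im\zeta=y-r\vartheta b+O(\epsilon_1\Lambda r),\qquad r(1-\vartheta)|b|\le A_0|\sigma|/\Lambda\le\epsilon|\sigma|/2.$$
If $\epsilon_1$ is small, (\ref{k}) thus gives $|k_\eta|\le Ae^{-cr|\xi|/4}$. This bound has integral $O(r^{-d})$ in $\xi$, and the chains have volume $O(r^d)$.

The contribution of $E_\eta$ on the far part is bounded and tends to $0$ with $\eta$. By dominated convergence, $U_\eta$ converges boundedly as $\eta\to0$. Its limit $U$ is holomorphic.

\step{Step 3: behavior at the edge.} Let $P$ be a holomorphic polynomial of degree less than $\kappa$. By (\ref{far}) we may shift the contour to obtain
$$\int_{S_v}K_\eta(Z-Z')P(Z')\,dZ'=\int_{\R^d}K_\eta(\zeta)P(Z-\zeta)\,d\zeta.$$
The moments of $K_\eta-E_\eta$ of order less than $\kappa$ converge absolutely. They vanish, because its Fourier transform is $O(|\xi|^\kappa)$ at $0$. The right hand side therefore tends to $P(Z)$. The estimates of Step 2, applied to $\chi u-P$, now give
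$$|U(Z,t)-P(Z)|\le A\sup|u-P|+A\int_{|\sigma|\ge2\Lambda r}\frac{r^\kappa}{|\sigma|^{d+\kappa}}\,|\chi u-P|\,d\sigma.$$
The supremum is taken over the moved near parts, which lie within $O(r)$ of $q$. The integral is taken over $S_v$.

With $P=u(q)$ the bound tends to $0$ with $r$, uniformly in $q$. If $u$ is smooth, let $P$ be the Taylor polynomial of $\ti u$ at $q$ of degree $\kappa-2$. By (K2), $|\chi u-P|\le A|Z'-q|^{\kappa-1}$ on all the chains. So the bound is $O(r^{\kappa-1})$, and so is $P(Z)-\ti u(Z)$. $\blacksquare$

\subsection{Proof of Theorem \ref{flat}}\label{pflat}

Suppose first that $C=C(\Gamma)\ne\emptyset$, and take $B$ from Lemma \ref{mult}. We claim that $f=P(R)u$, with $u$ as in Proposition \ref{op}. If $f$ is continuous, in particular if $C=\R^m$, take $u=f$ and use (K2). Otherwise extend $f$ to a wedge whose cone $C_1\Subset C$ is convex and contains all the non zero $b''$. Take primitives of this extension in a fixed direction of $C_1$, starting from a complex hyperplane through an interior point of the wedge. Each primitive lowers the order of growth by one. After finitely many steps we obtain a function that is continuous up to the edge, which proves the claim. Proposition \ref{op} now gives (a). For smooth $f$ and $\kappa=l+1$ it gives (b).

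Suppose now that the core is empty, and write $f=P(R)u$ by (K1), with $u=f$ if $f$ is continuous. Consider the auxiliary cone
$$\Gamma_0=\{(y,\tau)\in\R^m\times\C:|y|<|\tau|,\ |\arg\tau|<\pi/8\}.$$
Let $g(s)$ be the multiple of $\int_s^{\infty}e^{-\lambda-1/\lambda}d\lambda$ with $g(0)=1$. For $|\arg s|\le\pi/3$ we have $|g(s)|\le Ae^{-|s|/2}$, and $g-1$ is flat at $0$. Hence $g(\tau^2\xi^2)$ is a $\{0\}$-multiplier of every order on $\Gamma_0$. Let $U_0(Z,\tau)$ be the extension of $u$ given by Proposition \ref{op}.

Take $\psi$ from Proposition \ref{core}. Both $\im\psi$ and $\re\psi-\log r$ are bounded on $\Gamma_1$. For small $\alpha\in(0,1)$ the function $\tau=e^{\alpha\psi}$ thus satisfies $|\arg\tau|<\pi/8$ and $cr^\alpha\le|\tau|\le Ar^\alpha$. So $(y,\tau)\in\Gamma_0$ for small $r$, and
$$U(Z,t)=U_0(Z,e^{\alpha\psi(y,t)})$$
satisfies (a). If $u$ is smooth, then $U-\ti u=O(r^{\alpha(\kappa-1)})$ for every $\kappa$, which is (b). $\blacksquare$

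\section{Proof of the Main Results and Examples}

\subsection{Extension from an Arbitrary Graph}

\pf{Theorem \ref{single}(A)} Choose cones $\Gamma'\Subset\Gamma_2\Subset\Gamma_1\Subset\Gamma$. Let $P$ and $U$ be given by Theorem \ref{flat}(a), and put $F_0=P(\partial_Z)U$. By Cauchy's inequalities $F_0$ has slow growth in the wedge with cone $\Gamma_2$.

Fix $l\ge\deg P+3$. Theorem \ref{flat}(b) gives a holomorphic map $H(Z,t)=\ti h(Z)+O(r^l)$. Apply Cauchy's inequalities, on balls of radius $cr$, to the difference between $H$ and a Taylor polynomial of $\ti h$. They show that in the wedge with cone $\Gamma_2$ the derivatives of $H-\ti h$ of order less than $l$ tend to $0$ at the edge. Since $dh(0)=0$, we get $H-h(q)=o(r)$ and $\partial_tH=o(1)$ as $(q,\gamma)\to0$.

Let $(Z,w'')=(q+iy,h(q)+t_0)$ lie in $\W(N,\Gamma',\delta)$, with $\delta$ small. By the contraction principle, the equation
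\begin{equation}\label{str}
t+H(Z,t)=w''
\end{equation}
has a unique solution in the ball $|t-t_0|\le c|(y,t_0)|$, and it lies in the interior of that ball. Call it $t=\mathbf t(Z,w'')$. By the implicit function theorem $\mathbf t$ is holomorphic, and its derivatives of order less than $l$ extend continuously to the edge. It vanishes on $N$, and $d\mathbf t=dw''$ at $0$. The function
$$F(Z,w'')=F_0(Z,\mathbf t(Z,w''))$$
is holomorphic and of slow growth in $\W(N,\Gamma',\delta)$.

It remains to find its boundary value. For $q\in N$ and $\gamma=(y,t_0)$ in a compact subset of $\Gamma'$, the maps
$$\theta_r(q,\gamma)=\frac{\mathbf t(q+r\gamma)}r=\int_0^1d\mathbf t(q+sr\gamma)\gamma\,ds$$
converge in $\CC^{l-2}$ as $r\to0$. Let $\varrho$ be a radial test function on $\C^n$ with small support and integral one. By the mean value property,
$$F(q+r\gamma)=\int P(R)\big[U(q+iry,rt)\big]\,\varrho(t-\theta_r(q,\gamma))\,dt,$$
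where $R$ acts on $q$. Pair this with a test function of $q$ and integrate by parts. As $U(q+iry,rt)\to U(q,0)$ uniformly, the limit is $P(R)(U|_{N_0})=f$, locally uniformly in $\gamma$.

If $f$ is continuous, then $F_0=U$, and $F$ is continuous up to the edge. If $f$ is smooth, take $F_0=U$ from Theorem \ref{flat}(b). It has the same regularity as $H$, and hence so does $F$. Here $l$ is arbitrary, and when the core is empty the same functions serve for all $l$. $\blacksquare$

\pf{Corollary \ref{side}} By projecting along $w''_2,\dots,w''_n$ we may assume that $n=1$. In Section \ref{pflat} take $\psi=\log t$ and $\alpha<\min(1/8,1/j)$. Then $F_0$ and $H$ are holomorphic near $0$ in the whole region $|\arg t|<\pi$, $|y|<|t|^\alpha$. There $H-\ti h=O(|t|^l)$ for all $l$. Equation (\ref{str}) reads $t=\lambda-(H-\ti h)$. If $|\arg\lambda|<\theta$, $|\lambda|>|y|^j$ and $\lambda$ is small, the disc $|t-\lambda|\le2c|\lambda|$ lies in that region. So the equation has a unique solution with $|t-\lambda|\le c|\lambda|$. This continues $\mathbf t$, and with it $F$, to the stated set. $\blacksquare$

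\pf{Corollary \ref{orbit}} The space $T_0M/T_0N$ has real dimension $n$. Since $M$ is generic, its projection spans $\C^n_t$ over $\C$. After a linear change of $w''$, it therefore projects bijectively onto $\R^n$. Take
$$\Gamma=\{|\im t|<|\re t|\}\ \text{ if }n\ge2,\qquad\Gamma=\{t\notin-i[0,\infty)\}\ \text{ if }n=1.$$
The functions $\frac12\log t^2$ and $\log t$ show that the core is empty. Near $0$, the set $M\setminus N$ lies in a wedge with cone $\Gamma'\Subset\Gamma$. Restrict $F$ and $\mathbf t$ to it, and extend them to $N$ by $f$ and $0$.

In the smooth case all derivatives extend continuously across $N$, so we obtain smooth CR functions on $M$. The components of $\mathbf t$ have $N$ as their common zero set, and their differentials at $0$ are the $dw''_j$. If $f$ is only continuous, then $F$ is continuous on $M$ and CR off $N$. The CR vector fields of $M$ are tangent to $N$. Hence they give uniformly bounded functions when applied to standard cutoffs of the $\epsilon$-neighborhoods of $N$. Letting $\epsilon\to0$ shows that $F$ is CR on $M$. $\blacksquare$

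\subsection{The Obstruction Carried by a Circle}

Our wedges are truncated, so we need the following classical fact, due to Kerner (see \cite{JP}).

\begin{lemma}\label{limit}
Every circle lifts to a closed curve in the envelope of holomorphy $\widehat\Omega$ of some relatively compact domain $\Omega\subset T$.
\end{lemma}

\pf{Lemma \ref{limit}} Exhaust $T$ by such domains $\Omega_j$, and form the direct limit of the natural maps $\widehat\Omega_j\to\widehat\Omega_{j+1}$. If two balls with the same projection become identified at one point, they are identified everywhere. So the limit is a Riemann domain. A finite covering by balls shows that each of its compact subsets lifts to some $\widehat\Omega_j$. Its boundary distance is therefore the increasing limit of those of the $\widehat\Omega_j$, and it is Stein. All of $\O(T)$ extends to it, so it equals $\widehat T$. $\blacksquare$

\begin{proposition}\label{wf}
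Suppose that $f$ extends to $\Gamma$, and let $\Sigma\subset\R^m$ be a closed cone with $\Sigma\cap C(\Gamma)^\circ=\{0\}$. There is $\delta>0$ such that, for all $\chi\in\CC_0^\infty(\{|x|<\delta\})$ and all $j$,
\begin{equation}\label{decay}
\sup_{|z|<\delta}|\widehat{\chi f_z}(\xi)|=O(|\xi|^{-j})\qquad(\xi\in\Sigma,\ \xi\to\infty).
\end{equation}
\end{proposition}

This contains Theorem \ref{single}(B).

\pf{Proposition \ref{wf}} By compactness it suffices to treat $\Sigma=\{\xi\cdot y_0\le-c|\xi|\}$, where $y_0$ is the center of a circle. Using real translations and a small perturbation, we may assume that the circle lies over $(iy(\theta),e^{i\ell\theta}t_*)$, where $y(\theta)$ is a trigonometric polynomial with mean $y_0$. There is then a holomorphic polynomial map $g:\C\to\C^m$ with
$$\im g(e^{i\theta})=y(\theta),\qquad g(0)=iy_0.$$
Take $\Omega$ from Lemma \ref{limit} and a domain $\Omega_1$ with $\overline\Omega\subset\Omega_1$, relatively compact in $T$. Take $\Gamma'\Subset\Gamma$ whose tube contains $\overline{\Omega_1}$, and let $F$ extend $f$ to a wedge with cone $\Gamma'$.

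\step{Step 1: continuation along the circle.} Let $q(z,x)$ parametrize $N$, and let $\ti q(z,x+iy)$ be an extension of it that is almost holomorphic in $x$, with first component $z$. We identify $v\in\C^{m+n}$ with $(0,v)\in\C^L$. For $q\in N$ near $0$ and small $r$, the function $F_{q,r}(v)=F(q+rv)$ is holomorphic and $O(r^{-K})$ on $\Omega_1$. Its extension $\widehat F_{q,r}$ to $\widehat\Omega$ has the same bound.

For small $\sigma=|\sigma|e^{i\theta}\ne0$ put $r=|\sigma|^\ell$, $Y(\sigma)=ry(\theta)$ and
$$\Pi(z,x,\sigma)=\ti q(z,x+iY(\sigma))+(0,0,\sigma^\ell t_*).$$
With $q=q(z,x)$ we have $(\Pi-q)/r=(iy(\theta),e^{i\ell\theta}t_*)+O(|z|+|x|+r)$. Let $\alpha\in\widehat\Omega$ be the point over this vector that is close to the point of the lifted circle with parameter $\theta$. It is smooth in $(z,x,r,\theta)$ up to $r=0$, and periodic in $\theta$. Define
$$\Psi(z,x,\sigma)=\widehat F_{q,r}(\alpha).$$
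For fixed $z$, functions $F_{q,r}$ with neighboring parameters differ by an affine change of $v$ close to the identity. By the identity theorem the same holds for their extensions near the circle. So, locally in $(x,\sigma)$, the function $\Psi$ is the composition of $\Pi$ with a holomorphic function whose gradient is $O(r^{-K-1})$. The vector field
$$\mathcal L=\partial_{\bar\sigma}-i\,\partial_{\bar\sigma}Y\cdot\partial_x$$
has bounded coefficients and annihilates $\sigma$ and $x+iY$. Hence $\mathcal L\Pi$ and $\mathcal L\Psi$ are $O(r^j)$ for every $j$.

Let $\varphi(z)$ be a test function supported near $0$, and let $\ti\chi$ be an almost holomorphic extension of $\chi$, supported in $|x|<\delta$. Put
$$J(\sigma)=\iint\varphi(z)\,\Psi(z,x,\sigma)\,\ti\chi(x+iY)\,e^{-i\xi\cdot(x+iY)}\,dx\,dz.$$
Derivatives in $x$ integrate to zero, so
\begin{equation}\label{J}
|J|\le A\|\varphi\|_{L^1}r^{-K}e^{\xi\cdot Y},\qquad|\partial_{\bar\sigma}J|\le A_j\|\varphi\|_{L^1}r^je^{Ar|\xi|}.
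\end{equation}

\step{Step 2: the limit at $\sigma=0$.} There is a smooth kernel $\mathcal K$ on $\widehat\Omega\times\Omega_1$, with support in $v$ contained in a fixed compact set, such that
$$\widehat F_{q,r}(\alpha)=\int F(q+rv)\,\mathcal K(\alpha,v)\,dv,\qquad\int\mathcal K(\alpha,v)\,dv=1.$$
Indeed, evaluation of the extension at $\alpha$ is a bounded functional on the Bergman space of $\Omega$, holomorphic in $\alpha$. One convolves its representing function with a radial test function.

Insert this formula in $J$ and write $q+rv=q'+r\gamma$, where $v=(\zeta,t)$ and $q'=q(z,x+r\re\zeta)$. The change of variables $(q,v)\mapsto(q',\gamma,\re\zeta)$ is smooth up to $r=0$, where $q'=q$. Also $\gamma$ stays in a compact subset of $\Gamma'$. So $J$ is the integral of $F(q'+r\gamma)$ against test functions that converge smoothly as $r\to0$, uniformly in $\theta$. Since $F$ has boundary value $f$ and $\int\mathcal K\,dv=1$, the function $J$ extends continuously to $0$, with
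$$J(0)=\int\varphi(z)\,\widehat{\chi f_z}(\xi)\,dz.$$

\step{Step 3: the estimate.} Let $r_0=\sigma_0^\ell$ be small. Apply the Cauchy--Pompeiu formula on $|\sigma|\le\sigma_0$ to $J(\sigma)\exp(ir_0\xi\cdot g(\sigma/\sigma_0))$. The exponential has modulus $e^{-\xi\cdot Y}$ on the boundary and $e^{-r_0\xi\cdot y_0}$ at $0$. By (\ref{J}),
$$|J(0)|\le\|\varphi\|_{L^1}\,e^{r_0\xi\cdot y_0}\big(Ar_0^{-K}+A_jr_0^je^{Ar_0|\xi|}\big).$$
For large $\xi\in\Sigma$ take $r_0=\mu|\xi|^{-1}\log|\xi|$. The right hand side is then $\|\varphi\|_{L^1}\,O(|\xi|^{K-c\mu}+|\xi|^{A\mu-j+1})$. Choosing first $\mu$ and then $j$ large gives (\ref{decay}). $\blacksquare$

\subsection{Proof of Theorem \ref{main}}

We must pass from (\ref{decay}) to holomorphic extension on $\n$. For $C=\R^m$ this is the theorem of Nacinovich and Porten \cite{NP}, who also conjectured a microlocal version. We include a proof of the form that we need. The reduction to a minimal point and the use of functions of slow growth on a pseudoconvex set follow \cite{NP}.

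\begin{lemma}\label{hull}
Let $C\subset\R^m$ be a non empty open convex cone. Suppose that for every CR distribution $f$ on $\n$ and every closed cone $\Sigma$ with $\Sigma\cap C^\circ=\{0\}$, the conclusion of Proposition \ref{wf} holds. Then $\n$ is minimal at $0$, and every CR distribution on $\n$ extends to $C$.
\end{lemma}

\pf{Lemma \ref{hull}} Suppose that $\n$ contains a submanifold through $0$ of lower dimension and the same CR dimension. By \cite{BR} it carries a smooth non vanishing density that is a CR distribution on $\n$. The submanifold is transversal to $\{z=0\}$. So the wave front set at $0$ of the trace of this distribution contains two opposite covectors. This is impossible, since $C^\circ$ contains no line. Thus $\n$ is minimal.

Let $Q$ be a small compact neighborhood of $0$ in $\n$, and let $D$ be the interior of its polynomial hull. The set $D$ is bounded and pseudoconvex. By Tumanov's theorem \cite{Tu}, continuous CR functions on $Q$ extend to a fixed wedge at $0$, and that wedge lies in $D$. Let $C'\subset C\cup\{0\}$ be a closed cone.

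\step{Claim.} If $q\in\n$ and $y\in C'\setminus\{0\}$ are small enough, then $q+iy\in D$.

\medskip
The claim proves the lemma. Indeed, let $f=P(R)u$ as in (K1), and choose $Q$ so that $u$ is a uniform limit of polynomials on $Q$. These polynomials converge on the hull of $Q$, and we apply $P(\partial_Z)$ to the limit. If $C=\R^m$ we take $C'=\R^m$, and the hull is then a neighborhood of $0$.

\step{Proof of the Claim.} Let $d_D$ be the distance to $\partial D$. Let $\mathcal B$ be the Banach space of those $g\in\O(D)$ for which $\|g\|=\sup d_D^{3d}|g|$ is finite. Through Tumanov's wedge each $g\in\mathcal B$ has a CR boundary value. Its traces $g_z$ are distributions of a fixed order, bounded by $A\|g\|$. For $j=1,2$ put
$$\Sigma_j=\{\xi:\xi\cdot y\le jc|\xi||y|\text{ for some }y\in C'\setminus\{0\}\}.$$
For small $c$ we have $\Sigma_2\cap C^\circ=\{0\}$. We apply Baire's theorem in $\mathcal B$, using the hypothesis and a sequence of cutoffs with shrinking supports. It gives $\delta$, $A$ and a cutoff $\chi$, equal to $1$ near $0$, such that
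\begin{equation}\label{baire}
|\widehat{\chi g_z}(\xi)|\le A\|g\|(1+|\xi|)^{-m-1}\qquad(g\in\mathcal B,\ |z|<\delta,\ \xi\in\Sigma_2).
\end{equation}

Suppose that there are points $p=(z,x_0+ia(z,x_0)+iy)\notin D$, with $y\in C'\setminus\{0\}$, that tend to $0$. For a psh function $\Phi$ on $D$, Skoda's theorem \cite{Sk} gives $g_1,\dots,g_d\in\O(D)$ with
$$\sum(Z_j-p_j)g_j=1,\qquad\int_D|g|^2|Z-p|^{4-4d}e^{-\Phi}\le2\int_D|Z-p|^{2-4d}e^{-\Phi},$$
provided the last integral is finite. We take $e^{-\Phi}=d_D^{4d-2}$. Since $|Z-p|\ge d_D$, the mean value inequality bounds $\|g_j\|$ independently of $p$.

Restrict the identity to the slice through $p$, where the first $k$ terms vanish. Let $w(x)=x+ia(z,x)$, and let $w_l$ be its Taylor polynomial at $x_0$ of a large fixed degree $l$. The equation $w_l(\beta)=w(x_0)+iy$ has a solution $\beta=x_0+iy+o(|y|)$ as $p\to0$. We can write
$$w(x)-w_l(\beta)=\mathsf M(x)(x-\beta),$$
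where the smooth matrix $\mathsf M$ is bounded in $\CC^l$ near the support of $\chi$, uniformly in $p$. This is clear for $w_l(x)-w_l(\beta)$. For the remainder $w-w_l$, multiply it by the row vector $\overline{(x-\beta)}/|x-\beta|^2$ and use $|x-\beta|\ge c(|x-x_0|+|y|)$. We obtain
$$\chi=\sum_{j=1}^m(x_j-\beta_j)G_j,$$
where each $G_j$ is a combination of the $\chi(g_i)_z$ with entries of $\mathsf M$ as coefficients. The transforms $\widehat G_j$ have polynomial growth. If $l$ is large, (\ref{baire}) and the usual convolution estimate give $|\widehat G_j(\xi)|\le A(1+|\xi|)^{-m-1}$ on $\Sigma_1$, uniformly in $p$.

Taking Fourier transforms, we find
$$e^{i\beta\cdot\xi}\,\widehat\chi=i\sum_j\partial_{\xi_j}\big(e^{i\beta\cdot\xi}\,\widehat G_j\big).$$
Put $\eta=\im\beta$. For $p$ near $0$, the cone $\Sigma_1$ contains $\{\xi\cdot\eta\le c|\xi||\eta|/2\}$. Let $\vartheta$ be a smooth function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. On the support of $\vartheta(\xi\cdot\eta)$ we have $|e^{i\beta\cdot\xi}|\le e^2$, and $e^{i\beta\cdot\xi}\widehat G_j$ is integrable there. Integration by parts gives
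$$\int\vartheta(\xi\cdot\eta)e^{i\beta\cdot\xi}\,\widehat\chi\,d\xi=-i\int\vartheta'(\xi\cdot\eta)e^{i\beta\cdot\xi}\sum_j\eta_j\widehat G_j\,d\xi.$$
The integrand on the right is supported in $\Sigma_1$, so that side is $O(|\eta|)$. The left side tends to $(2\pi)^m\chi(0)\ne0$ as $p\to0$. This contradiction proves the claim. $\blacksquare$

\medskip
We can now conclude. If (ii) holds, it applies to $f$ and to the components of $h$, and Theorem \ref{single}(A) gives (i). Conversely, assume (i). If the core is empty, there is nothing to prove. Otherwise Proposition \ref{wf} and Lemma \ref{hull} give (ii). They also show that $\n$, and hence $N$, is minimal at $0$. This proves Theorem \ref{main}. $\blacksquare$

\subsection{Examples}\label{examples}

In the first two examples $m=n=1$.

\medskip
\noindent{\bf Example 1.} The helicoidal cone $\{(rs,re^{i\theta}):r>0,\ \theta\in\R,\ |s-\theta|<1\}$ projects onto all of $\C\setminus\{0\}$. It carries the function $\psi=\log r+i\theta$, so its core is empty. On every $N$, all CR distributions extend to it.

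\medskip
\noindent{\bf Example 2.} The cones $\Gamma_\pm=\{|t|<\pm y<2|t|\}$ consist of complex transversal vectors. They contain circles, and an envelope of holomorphy projects into the convex hull. So their cores are $\pm(0,\infty)$. If $N$ is not minimal, extension fails for both cones. Now let $\n=\{\im w'=|z|^2\}$, with $k\ge1$ and any $h$. Then all CR distributions extend to $\Gamma_+$, by Lewy's theorem and Theorem \ref{main}. The boundary value of $1/w'$ does not extend to $\Gamma_-$, by Theorem \ref{single}(B).

\medskip
\noindent{\bf Example 3.} The function $f=h_1$ is the restriction of $w_1''$ to $N$. It therefore extends to every cone, whether or not it extends to the core on $\n$. So the equivalence in Theorem \ref{main} does not hold one distribution at a time.

\end{document}
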